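# A short proof of the optimal packings of two, three and four equal circles on any flat torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brandt, Dickinson, Ellsworth, Kenkel and Smith found the largest radius of two, three or four equal circles that can be packed on an arbitrary flat torus. Their proof uses rigidity theory and a computer enumeration of toroidal graphs. We give a short, self-contained proof that can be checked by hand. We order the centres by height and use the fact that a concave function on an interval attains its minimum at an endpoint.

## 1. Introduction

Identify the plane with $\mathbb C$, and put $\omega=e^{i\pi/3}$. Throughout,
$$\tau=x+iy,\qquad 0\le x\le \tfrac12,\quad y>0,\qquad T_\tau=\mathbb C/(\mathbb Z+\tau\mathbb Z).$$
Call $\tau$ *reduced* if $|\tau|\ge1$; in that case $y\ge\sqrt3/2$. Every flat torus is similar to some $T_\tau$ with $\tau$ reduced. Circles on $T_\tau$ form a *packing* if all their lifts to the plane have disjoint interiors. Let $r_n(\tau)$ be the supremum of the radii of packings of $n$ equal circles. Since $1$ is a period, $r_n(\tau)\le\frac12$.

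**Theorem** ([1, Theorem 1.1]). *For reduced $\tau$ and $n=2,3,4$, the radius $r_n(\tau)$ is as follows. The subscript of each region is $n$.*

$$
\begin{array}{c|l|l}
\text{region}&\text{condition}&r_n(\tau)\\ \hline
R1_2& y<\frac{\sqrt3}2+\sqrt{1-(x-\frac12)^2}&\dfrac{|\tau|\,|\tau-1|}{4y}\\[2mm]
R2_2& y\ge\frac{\sqrt3}2+\sqrt{1-(x-\frac12)^2}&1/2\\[1mm] \hline
R1_3& y<\frac1{\sqrt3}+\sqrt{\frac13-x^2}&\dfrac{|\tau|\,|\tau-\omega^2|}{2(y+\sqrt3x)}\\[2mm]
R2_3& \frac1{\sqrt3}+\sqrt{\frac13-x^2}\le y<\sqrt3+\sqrt{1-x^2}&\frac16\sqrt{9x^2+\big(y-\sqrt{3+4y^2-12x^2}\big)^2}\\[2mm]
R3_3& y\ge\sqrt3+\sqrt{1-x^2}&1/2\\[1mm] \hline
R1_4& y<\frac{2-x}{\sqrt3}&\dfrac{|\tau|\,|\tau-\omega|}{2(y-\sqrt3x)}\\[2mm]
R2_4& \frac{2-x}{\sqrt3}\le y<\frac{\sqrt3}2+\sqrt{\frac13-(x-\frac12)^2}&\frac1{4\sqrt2}\sqrt{A_2-\sqrt{A_2^2-16B_2}}\\[2mm]
R3_4& \frac{\sqrt3}2+\sqrt{\frac13-(x-\frac12)^2}\le y<\frac{3\sqrt3}2+\sqrt{1-(x-\frac12)^2}&\frac1{8\sqrt2}\sqrt{A_3-\sqrt{A_3^2-16B_3}}\\[2mm]
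R4_4& y\ge\frac{3\sqrt3}2+\sqrt{1-(x-\frac12)^2}&1/2
\end{array}
$$

*Here*
$$
\begin{aligned}
A_2&=2(\sqrt3y-x)^2-\big(\sqrt3(x-1)+y\big)^2+3, & B_2&=|\tau|^2\,|\tau-1-\omega|^2,\\
A_3&=9+5y^2-(2x-1)^2, & B_3&=|\tau+1|^2\,|\tau-2|^2 .
\end{aligned}
$$

**Previous work.** Melissen [6] solved the problem for $n\le4$ on the square torus, and Heppes [5] solved it on rectangular tori. Both used partitions into pieces of small diameter. Przeworski [9] solved the case $n=2$ on every torus. A few larger values of $n$ have been settled on the square and triangular tori [2, 3, 8].

The only earlier proof of the full theorem that I know is the one in [1]. It uses Connelly's rigidity theorems and the Thue–Fejes Tóth density bound to restrict the contact graph. A computer lists 862 multigraphs, keeps 23, and finds their 103 embeddings in the torus. Of these, 27 pass further tests and are analysed individually.

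**What is new.** The proof below uses no contact graphs, rigidity theory, density bound or computer, and it quotes no result about packings. It treats all tori at once through three inequalities for the height $y$ (Proposition 3). It also decides, on every reduced torus, whether $n$ circles of diameter $d$ can be packed in two further ranges: all $n\ge2$ when $d\ge1/\sqrt3$, and all even $n$ when $d\ge1/2$ (Section 5).

The extremal configurations for $n\le4$ are those of [1]. Related "line-slip" patterns on cylinders are studied in [7]. Ordering the centres along an axis is a familiar device for packings in narrow strips; see [4] for that problem. The paper [1] also lists packings that are only locally optimal. That list is not part of the theorem and is not treated here.

## 2. Steps and double steps

Fix a diameter $d\in[\frac12,1]$. Let $\|u\|$ be the distance from $u\in\mathbb R$ to $\mathbb Z$, and put
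$$f(u)=\sqrt{d^2-\|u\|^2},\qquad h=f(\tfrac12)=\sqrt{d^2-\tfrac14},\qquad c=\tfrac12+ih .$$
The function $f$ is even, $1$-periodic, decreasing on $[0,\frac12]$ and concave on $[-\frac12,\frac12]$. Also $h\le f\le d$ and $|c|=|c-1|=d$.

The *height* of $z\in\mathbb C$ is $\operatorname{Im}z$. Call $z$ *admissible* if $\operatorname{Im}z\ge f(\operatorname{Re}z)$. Equivalently, $z$ has nonnegative height and is at distance at least $d$ from $\mathbb Z$. Every $z$ of height at least $d$ is admissible.

**Lemma 1.** *There is a packing of $n$ circles of diameter $d$ on $T_\tau$ if and only if there is an $n$-periodic sequence of complex numbers $z_j$, called steps, such that $z_1+\dots+z_n=\tau$ and every sum of one or more consecutive steps is admissible.*

*Proof.* Given a packing, lift the centres to $P_1,\dots,P_n$ with $0\le\operatorname{Im}P_1\le\dots\le\operatorname{Im}P_n<y$. Put $P_{j+n}=P_j+\tau$ and $z_j=P_j-P_{j-1}$. The lifted centres form the rows $P_j+\mathbb Z$, $j\in\mathbb Z$, in order of height. For $j<k$, rows $j$ and $k$ are at distance at least $d$ exactly when $P_k-P_j=z_{j+1}+\dots+z_k$ is admissible.

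Conversely, the partial sums of such a sequence define rows at mutual distance at least $d$. Points within one row are at distance at least $1\ge d$. ∎

**Lemma 2.** *Let $E\subset\mathbb R$ be finite and nonempty. Let $\varphi$ be continuous, $1$-periodic, and concave between consecutive points of $E+\mathbb Z$. Then for all real $u,u'$,*
$$\varphi(u)+\varphi(u')\ge\min_{e\in E}\big(\varphi(e)+\varphi(u+u'-e)\big).$$

*Proof.* Put $\sigma=u+u'$. The function $t\mapsto\varphi(t)+\varphi(\sigma-t)$ is concave between consecutive points at which $t$ or $\sigma-t$ lies in $E+\mathbb Z$. So it attains its minimum at such a point. ∎

Taking $\varphi=f$ and $E=\{\frac12\}$ gives
$$f(u)+f(u')\ge h+f(u+u'-\tfrac12).\tag{1}$$
A *double step* $w=z_j+z_{j+1}$ is admissible, and it is also a sum of two admissible numbers. By (1), it therefore satisfies
$$\operatorname{Im}w\ge F(\operatorname{Re}w),\qquad\text{where } F(u)=\max\{f(u),\ h+f(u-\tfrac12)\}.\tag{2}$$
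Condition (2) says exactly that $w$ and $w-c$ are both admissible.

For the rest of this section assume $d\le1/\sqrt3$, that is, $h\le1/(2\sqrt3)$. Put
$$p=\omega c=a+ib,\qquad p^*=-a+ib,\qquad\text{so that}\quad a=\tfrac14-\tfrac{\sqrt3}2h,\quad b=\tfrac{\sqrt3}4+\tfrac12h .$$
Then $0\le a\le\frac14$ and $b>h$. The triangle $0,c,p$ is equilateral with side $d$, so
$$f(a)=b,\qquad f(\tfrac12-a)=b-h.\tag{3}$$
On $[0,\frac12]$ the first function in the definition of $F$ decreases and the second increases. By (3), both equal $b$ at $u=a$. Since $F$ is even and $1$-periodic,
$$F(u)=\begin{cases}f(u),&-a\le u\le a,\\ h+f(u-\frac12),&a\le u\le1-a,\end{cases}\qquad\quad \min F=F(\pm a)=b.\tag{4}$$
Thus Lemma 2 applies again, with $\varphi=F$ and $E=\{a,-a\}$:
$$F(u)+F(u')\ge b+\min\{F(u+u'-a),\,F(u+u'+a)\}.\tag{5}$$

When $u+u'=x\in[0,\frac12]$, the first term gives the minimum:
$$F(x-a)\le F(x+a).\tag{6}$$
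To see this, note that $x+a\in[a,1-a]$. If $x\ge2a$, then $x-a$ lies in the same interval and is at least as far from $\frac12$, so (4) gives (6). If $x<2a$, then $a-\frac12\le-a$ and the concavity of $f$ on $[-\frac12,\frac12]$ give
$$F(x-a)-b=f(-a+x)-f(-a)\le f(a-\tfrac12+x)-f(a-\tfrac12)=F(x+a)-b .$$

## 3. The least height of the torus

**Proposition 3.** *Let $\frac12\le d\le1$ and $n\ge2$. Define $Y$ in the following three cases.*

$$
\begin{array}{lll}
\text{I.}& n=2\ \text{ or }\ d\ge1/\sqrt3: & Y=H_n(d):=(n-1)h+f\big(x-\tfrac{n-1}2\big).\\[1mm]
\text{II.}& n=3,\ \ d\le1/\sqrt3,\ \ x+2a\le\tfrac12: & Y=K_3(d):=b+f(x+a).\\[1mm]
\text{III.}& n=4,\ \ d\le1/\sqrt3: & Y=K_4(d):=b+F(x-a).
\end{array}
$$

*In each case:*

1. *If $n$ circles of diameter $d$ can be packed on $T_\tau$, then $y\ge Y$. Here $\tau$ need not be reduced.*
2. *If $\tau$ is reduced and $y\ge Y$, then they can be packed.*
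3. *If $\tau$ is reduced and $y=Y$, then $r_n(\tau)=d/2$.*

*Proof of part 1.* Take steps $z_j$ as in Lemma 1, and let $u_j=\operatorname{Re}z_j$. Then $u_1+\dots+u_n=x$.

*Case I.* Applying (1) $n-1$ times gives $y\ge f(u_1)+\dots+f(u_n)\ge H_n(d)$.

*Case II.* Put $s_j=\|u_j\|$. Suppose first that some $s_j\le x+a$. Then $z_j$ has height at least $f(x+a)$. The next two steps form a double step, which has height at least $b$ by (2) and (4). Hence $y\ge K_3(d)$.

Otherwise $s_1,s_2,s_3$ all lie in $J=[x+a,\frac12]$. The triangle inequality gives
$$\sum_{j=1}^3(\tfrac12-s_j)=\sum_{j=1}^3\|\tfrac12-u_j\|\ge\|\tfrac32-x\|=\tfrac12-x,$$
so $\sum s_j\le1+x$. We have $y\ge\sum f(s_j)$. This sum does not increase if we increase one $s_j$ within $J$. By concavity, it also does not increase if we move two of the $s_j$ apart within $J$ while keeping their sum fixed. (This is the usual majorization argument.)

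First increase the $s_j$ until their sum is $1+x$. Then move two of them apart until one reaches an endpoint of $J$.

- If that endpoint is $x+a$, the other two numbers have sum $1-a$. Move them apart to $\frac12-a$ and $\frac12$.
- If that endpoint is $\frac12$, the other two numbers have sum $x+\frac12$. Move them apart to $x+a$ and $\frac12-a$.

Either way, (3) gives
$$y\ge f(x+a)+f(\tfrac12-a)+f(\tfrac12)=f(x+a)+b=K_3(d).$$

*Case III.* By (2), (5) and (6),
$$y\ge F(u_1+u_2)+F(u_3+u_4)\ge b+F(x-a)=K_4(d).$$

*Proof of part 2.* We give steps that satisfy Lemma 1. Recall that $y\ge\sqrt3/2$. If $d\le1/\sqrt3$, this implies $y-h\ge1/\sqrt3\ge d$. So for such $d$, the number $\tau-c$ and all sums of $n$ or more consecutive steps of nonnegative height are automatically admissible.

*Case I.* Take the steps
$$c,\ \dots,\ c,\ \tau-(n-1)c .$$
They are admissible, the last because $y\ge H_n(d)$. If $d\ge1/\sqrt3$, every longer sum has height at least $2h\ge d$. Otherwise $n=2$, and the longer sums are automatically admissible.

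*Case II.* Take the steps
$$c,\quad p^*-c,\quad \tau-p^* .$$
They are admissible by (3) and $y\ge K_3(d)$. The double steps are $p^*$, $\tau-c$ and $\tau-p^*+c$, and the first two are admissible. The third has real part $u=x+a+\frac12$, which lies in $[a,1-a]$ because $x+2a\le\frac12$. By (4), its height is
$$y-b+h\ge f(x+a)+h=F(u)\ge f(u).$$

*Case III.* Both $w_1=p$ and $w_2=\tau-p$ satisfy (2), so $w_k$ and $w_k-c$ are admissible. Take the steps
$$c,\quad w_1-c,\quad c,\quad w_2-c .$$
The double steps are $w_1$ and $w_2$. The sums of three consecutive steps are $\tau-c$ and $w_k+c=(w_k-c)+1+2ih$. All of these are admissible.

*Proof of part 3.* By part 2, $r_n(\tau)\ge d/2$. Suppose there is a packing with diameter $d'>d$, and put $\lambda=d/d'<1$. The map $u+iv\mapsto u+i\lambda v$ multiplies every distance by at least $\lambda$. Applied to the centres, it gives a packing with diameter $d$ on $T_{x+i\lambda y}$. Since $\lambda y<Y$, this contradicts part 1. ∎

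## 4. Proof of the theorem

It remains to solve $y=Y$ for $d$. We use two elementary formulas. First, if $|\zeta|=1$, the triangle $0,\zeta,\tau$ has circumradius
$$\frac{|\tau|\,|\tau-\zeta|}{2\,|\operatorname{Im}(\tau\bar\zeta)|},\tag{7}$$
the product of its sides divided by four times its area. The second formula is the solution of a quadratic equation.

**Lemma 4.** *Suppose $w=mc+q$, where $m,q\in\mathbb C$, $|m|>1$, $|q|=d$ and $\operatorname{Im}(q\bar m)\ge0$. Put*
$$k=|m|^2-1,\qquad U=|w|^2-\operatorname{Re}(w\bar m),\qquad V=\operatorname{Im}(w\bar m),$$
*and let $A=4V^2-2kU$ and $B=|w|^2|w-m|^2$. Then*
$$d^2=\frac{A-\sqrt{A^2-4k^2B}}{2k^2}.$$

*Proof.* Expanding $|w-mc|^2=d^2$ gives $kd^2+U=2Vh$. Square this, and use $4h^2=4d^2-1$ and $U^2+V^2=|w(\bar w-\bar m)|^2=B$. The result is
$$k^2d^4-Ad^2+B=0.$$
Now $V=|m|^2h+\operatorname{Im}(q\bar m)\ge kh\ge0$, so $A-2k^2d^2=4V(V-kh)\ge0$. Hence $d^2$ is the smaller root. ∎

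Let $\tau$ be reduced. The functions $H_n$, $K_3$ and $K_4$ are continuous in $d$. In each bounded region, the intermediate value theorem will give a $d$ with $y=Y$. Proposition 3 then gives $r_n(\tau)=d/2$. Explicitly,
$$H_2=h+\sqrt{d^2-(x-\tfrac12)^2},\qquad H_3=2h+\sqrt{d^2-x^2},\qquad H_4=3h+\sqrt{d^2-(x-\tfrac12)^2},$$
and $h=0,\ \frac1{2\sqrt3},\ \frac{\sqrt3}2$ at $d=\frac12,\ \frac1{\sqrt3},\ 1$ respectively.

**Regions $R2_2$, $R3_3$, $R4_4$.** These are defined by $y\ge H_n(1)$. By part 2 of Proposition 3, $r_n=\frac12$.

**Region $R1_2$.** Here $H_2(\frac12)\le\frac12<y<H_2(1)$, so $y=H_2(d)$ for some $d$. Then $c$ is at distance $d$ from $0$, $1$ and $\tau$. By (7), $d=|\tau||\tau-1|/(2y)$.

**Region $R2_3$.** Here $H_3(1/\sqrt3)\le y<H_3(1)$, so $y=H_3(d)$ for some $d\ge1/\sqrt3$. Put $t=f(x)=y-2h\ge0$. Then
$$4(x^2+t^2)=4d^2=1+(y-t)^2,$$
which rearranges to $(3t+y)^2=3+4y^2-12x^2$. Therefore
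$$d^2=x^2+t^2=x^2+\tfrac19\big(y-\sqrt{3+4y^2-12x^2}\big)^2 .$$

**Region $R3_4$.** Here $H_4(1/\sqrt3)\le y<H_4(1)$, so $y=H_4(d)$ for some $d\ge1/\sqrt3$. Then $\tau+1=3c+q$ with $q=x-\frac12+if(x-\frac12)$. Lemma 4 applies with $w=\tau+1$ and $m=3$. We have
$$k=8,\qquad U=(x+1)(x-2)+y^2,\qquad V=3y,\qquad A=4A_3,\qquad B=B_3,$$
so $d^2=\big(A_3-\sqrt{A_3^2-16B_3}\big)/32$.

**Region $R1_3$.** The conditions of Case II say that $x/\sqrt3\le h\le1/(2\sqrt3)$. At the left endpoint $x+a=\frac12-a$, so $K_3=2b-h=\sqrt3/2\le y$. At the right endpoint $a=0$, so $K_3=\frac1{\sqrt3}+\sqrt{\frac13-x^2}>y$. Hence $y=K_3(d)$ for some $d$ allowed in Case II.

This equation gives $|\tau-p^*|=d$. Also $|p^*|=d$ and $|p^*-\omega^2|=|p-\omega|=|c-1|=d$. By (7) with $\zeta=\omega^2$,
$$d=\frac{|\tau|\,|\tau-\omega^2|}{y+\sqrt3x}.$$

**Regions $R1_4$ and $R2_4$.** We first show that, for $\frac12\le d\le1/\sqrt3$,
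$$K_4(d)<\frac{2-x}{\sqrt3}\iff x<2a.\tag{8}$$
Put $u=x-a\ge-a$. Since $a+\sqrt3b=1$, the left inequality is equivalent to
$$u+\sqrt3F(u)<a+\sqrt3b .$$
This fails for $u\ge a$, because $F\ge b$. It holds for $-a\le u<a$: the two sides agree at $u=a$, and on this interval the left side has derivative $1-\sqrt3u/f(u)$, which is positive because $u<\frac14$ and $f(u)\ge b\ge\frac{\sqrt3}4$. This proves (8).

At $d=1/\sqrt3$ we have $a=0$ and $K_4=\frac{\sqrt3}2+\sqrt{\frac13-(x-\frac12)^2}$. By (8) this is at least $(2-x)/\sqrt3$, so it exceeds $y$ in both regions.

At $d=\frac12$ we have $a=\frac14$ and $K_4=b+f(x-a)$. The point $x+iK_4$ is then at distance $\frac12$ from $p$, and $|p|=\frac12$. Thus $|x+iK_4|\le1\le|\tau|$, and $K_4\le y$.

Hence $y=K_4(d)$ for some $d\in[\frac12,1/\sqrt3]$.

*In $R1_4$*, (8) gives $x<2a$, so $y=b+f(x-a)$ by (4). Thus $p$ is at distance $d$ from $0$, $\omega$ and $\tau$. Here $x<2a\le\frac12$, so $y>\sqrt3x$. By (7),
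$$d=\frac{|\tau|\,|\tau-\omega|}{y-\sqrt3x}.$$

*In $R2_4$*, (8) gives $x\ge2a$, so $y=b+h+f(x-a-\frac12)$ by (4). Thus
$$\tau=(1+\omega)c+q,\qquad q=x-a-\tfrac12+if(x-a-\tfrac12).$$
The number $q$ has modulus $d$ and lies in the closed second quadrant. So Lemma 4 applies with $w=\tau$ and $m=1+\omega$. We have
$$k=2,\qquad U=x^2+y^2-\tfrac12(3x+\sqrt3y),\qquad V=\tfrac12(3y-\sqrt3x),$$
$$A=5y^2-x^2-6\sqrt3xy+6x+2\sqrt3y=A_2,\qquad B=B_2 .$$
Therefore $d^2=\big(A_2-\sqrt{A_2^2-16B_2}\big)/8$.

In every region, $d/2$ is the value stated in the theorem. ∎

## 5. More circles

Case I of Proposition 3 holds for every $n\ge2$. So for reduced $\tau$ and $1/\sqrt3\le d\le1$, there is a packing of $n$ circles of diameter $d$ on $T_\tau$ if and only if $y\ge H_n(d)$. Case III extends to all even $n$.

**Proposition 5.** *Let $\tau$ be reduced, $\frac12\le d\le1/\sqrt3$ and $\ell\ge1$. There is a packing of $2\ell$ circles of diameter $d$ on $T_\tau$ if and only if*
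$$y\ge(\ell-1)b+\min_{0\le j\le\ell-1}F\big(x-(\ell-1-2j)a\big).$$

*Proof.* For necessity, write $\tau$ as a sum of $\ell$ double steps, use (2), and apply (5) $\ell-1$ times.

For sufficiency, take an integer $j$ attaining the minimum. Let $j$ of the numbers $w_1,\dots,w_{\ell-1}$ equal $p^*$ and the others equal $p$. Put $w_\ell=\tau-w_1-\dots-w_{\ell-1}$. Every $w_k$ satisfies (2). Take the steps
$$c,\ w_1-c,\ \dots,\ c,\ w_\ell-c .$$
As in Case III, the sums $c$, $w_k-c$, $w_k$ and $w_k+c$ are admissible. Every other sum of consecutive steps contains three steps with sum $w_k+w_{k+1}-c$, where indices are taken modulo $\ell$. Its height is therefore at least $2b-h=\sqrt3/2>d$. Lemma 1 gives the packing. ∎
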